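\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\MK}{\overline{M}}
\newcommand{\RG}{\mathbf{R}\Gamma}
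\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\mQSym}{\mathfrak{m}\mathrm{QSym}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{Thick James schemes and integral quasisymmetric Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasisymmetric Schubert calculus takes place on the James reduced product $JX$ of a flag variety $X$. Pechenik and Satriano constructed a $K$-theoretic Schubert basis, the quasisymmetric monomial glides, for $X=\C\bP^\infty$ and with rational coefficients. They asked whether such a basis exists integrally, whether it exists for other spaces, and whether $J\C\bP^\infty$ has a smooth thickening analogous to Kashiwara's thick flag variety.

We answer all three questions affirmatively. For every symmetrizable Kac--Moody flag variety $X$, and for $X=BU(r)$, we embed $JX$ by a weak homotopy equivalence in a smooth separated scheme of infinite type that is stratified by affine spaces of finite codimension. The structure sheaves of the closures of the strata form a basis of the integral torus-equivariant $K$-theory of $JX$, and we give a closed formula for them. For $\C\bP^\infty$, they are the quasisymmetric monomial glides. Their normalizations give a second basis, whose structure coefficients alternate in sign.
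\end{abstract}

\maketitle

\section{Introduction}

The Schubert basis in the $K$-theory of a flag variety consists of structure sheaves of Schubert varieties. For an infinite-dimensional Kac--Moody flag variety this description needs care, since the space is a union of singular projective varieties. Kashiwara \cite{Kas} enlarged it to the \emph{thick flag variety}, a smooth scheme of infinite type whose Schubert varieties have finite codimension. Their structure sheaves give the desired basis \cite{KS}. In this paper, we construct such an enlargement for the spaces of quasisymmetric Schubert calculus.

\subsection{James reduced products and quasisymmetric functions}
By a \newword{flag variety} $X$ we mean either a classifying space $BU(r)=\mathrm{Gr}_r(\C^\infty)$, or a quotient $G/P\neq\mathrm{pt}$, where $G$ is a complex reductive or symmetrizable Kac--Moody group and $P$ is a standard parabolic subgroup with finite-dimensional Levi factor. Its Schubert cells $e_\theta\cong\C^{|\theta|}$ are indexed by a set $I$ carrying the Bruhat order. The basepoint is $e=e_0$. Let $T$ be the maximal torus and $\Lambda$ its representation ring. (For $BU(r)$, the diagonal torus acts on every variety we consider through a quotient of finite rank.)

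The \newword{James reduced product} $JX\simeq\Omega\Sigma X$ is the free monoid on $X$ with identity $e$. It is the union of the images $J_nX$ of the powers $X^n$. It has one cell $e_\Theta=e_{\theta_1}\times\dots\times e_{\theta_k}$ for each \newword{word} $\Theta=\theta_1\cdots\theta_k$ in the alphabet $I\smallsetminus\{0\}$, of complex dimension $|\Theta|=\sum|\theta_i|$. We write $\Theta\leq\Xi$ if $\Xi$ has a subword $\xi_{i_1}\cdots\xi_{i_k}$ with $\theta_j\leq\xi_{i_j}$ for all $j$. This is the \emph{generalized subword order} (see \cite{MS}). For $X=\C\bP^\infty$, words are compositions.

Baker and Richter \cite{BR} identified $H^*(J\C\bP^\infty)$ with the ring $\QSym$ of quasisymmetric functions. Pechenik and Satriano \cite{PS} matched the cells with the monomial quasisymmetric functions and extended this to other flag varieties. Their $K$-theoretic result \cite[Theorem~1.4]{PS} is an isomorphism
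\[
K(J\C\bP^\infty)\,\widehat\otimes\,\mathbb{Q}\;\cong\;\mQSym\,\widehat\otimes\,\mathbb{Q},
\]
where $\mQSym$ is the ring of quasisymmetric power series. It sends certain classes $[e_\alpha]$ to the \emph{quasisymmetric monomial glides} $\MK_\alpha$. These classes are defined indirectly, through their pullbacks to products of projective spaces.

Three problems are posed in \cite[\S1.3 and \S5]{PS}. The first is to remove $\mathbb{Q}$. The second is to find such bases for other spaces. The third is to embed $J\C\bP^\infty$ in a smooth scheme of infinite type that has the same homotopy type and is stratified by affine spaces.

\subsection{Thick James schemes}
Our first theorem solves the third problem for every flag variety. We give $JX$ the ind-variety structure of \cite{PS2}, and write $\bA^\infty=\Spec\C[x_1,x_2,\dots]$.

\begin{theorem}\label{thm:thick}
For every flag variety $X$, there are a separated $T$-scheme $W$ and an equivariant closed embedding $JX\hookrightarrow W$ with the following properties.
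\begin{enumerate}
\item $W$ is smooth: it is covered by open sets $S\times\bA^\infty$ with $S$ a smooth affine variety.
\item The map $JX\to W(\C)$ is a weak homotopy equivalence.
\item $W$ is the disjoint union of locally closed $T$-stable subschemes $\mathring W^\Theta\cong\bA^\infty$, indexed by words. The stratum $\mathring W^\Theta$ has codimension $|\Theta|$ and meets $e_\Theta$ transversally in one point. Its closure is
\[
W^\Theta=\bigsqcup_{\Xi\geq\Theta}\mathring W^\Xi.
\]
\end{enumerate}
\end{theorem}

We call $W$ a \newword{thick James scheme}, and the $W^\Theta$ its \newword{Schubert varieties}.

\subsection{\texorpdfstring{$K$}{K}-theory}
Let $\cO^\theta\in K_T(X)$ be the class of the opposite Schubert variety of codimension $|\theta|$, and let $\cO^\theta_{(i)}$ be its copy in the $i$th factor of a power of $X$. For $\Theta=\theta_1\cdots\theta_k$, set
\begin{equation}\label{eq:glide}
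M_\Theta=\sum_{i_1<\dots<i_k}\cO^{\theta_1}_{(i_1)}\cdots\cO^{\theta_k}_{(i_k)},
\qquad
\MK_\Theta=\sum_{a_1,\dots,a_k\geq1}(-1)^{a_1+\dots+a_k-k}M_{\theta_1^{a_1}\cdots\theta_k^{a_k}},
\end{equation}
where $\theta^a$ means $a$ consecutive copies of the letter $\theta$. Let $\mQSym_T(X)=\prod_\Theta\Lambda M_\Theta$.

We write $K_T(JX)$ for the inverse limit of the topological equivariant $K$-rings of the finite subcomplexes of $JX$. As in \cite{KS}, $K^0_T(W)$ is the inverse limit of the algebraic $K$-rings of the finite open unions of strata.

\begin{theorem}\label{thm:K}
For every flag variety $X$, restriction gives isomorphisms of rings
\[
K^0_T(W)\;\cong\;K_T(JX)\;\cong\;\mQSym_T(X).
\]
They send $[\cO_{W^\Theta}]$ to $\MK_\Theta$, and they send the class of the normalization of $W^\Theta$ to $M_\Theta$. Each of these two families is a Schauder basis over $\Lambda$. The same statements hold non-equivariantly, over $\Z$.
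\end{theorem}

Take $X=\C\bP^\infty$ and forget $T$. Then $\cO^a_{(i)}=y_i^a$, where $y_i=1-[\cO(-1)]$ on the $i$th factor. Collecting equal terms in \eqref{eq:glide} gives the binomial formula for $\MK_\alpha$ in \cite[\S3.3]{PS}. Thus $K(J\C\bP^\infty)\cong\mQSym$ integrally, and $[e_\alpha]$ is the structure sheaf of a Schubert variety.

The second isomorphism in Theorem~\ref{thm:K} is a routine consequence of the James filtration. Most of the paper is spent constructing $W$. The construction involves choices, and we do not claim that $W$ is unique, or that its charts can be taken to be $\bA^\infty$ itself. By Theorem~\ref{thm:K}, the resulting bases do not depend on the choices.

\begin{remark}
The closest later work we know is \cite{PS2}, which makes $J_nX$ a variety and computes the equivariant cohomology of $J\C\bP^\infty$. Oesinghaus \cite{Oes} had earlier realized $\QSym$ as the Chow ring of a smooth Artin stack. The quasisymmetric flag variety \cite{BGNST} and its $K$-theory \cite{NST} concern a different space and different bases.

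Our smoothing procedure borrows the Taylor expansion method of N\'eron desingularization \cite{Elk,Pop} and a finite determinacy argument in the style of \cite{Tou}. Our use of linear equations in auxiliary variables was suggested by Jouanolou's device and by the quadrics of \cite{ADF}.
\end{remark}

\noindent{\bf This paper is organized as follows.} Section~\ref{sec:glides} computes $K_T(JX)$ and the classes of certain unions of Schubert varieties. Section~\ref{sec:Y} builds a canonical scheme $Y\supset JX$ and describes it formally along each stratum. Section~\ref{sec:smooth} approximates $Y$ by smooth varieties. Section~\ref{sec:limit} passes to the limit and proves both theorems. Section~\ref{sec:products} treats structure coefficients.

\section{Glides from unions of Schubert varieties}\label{sec:glides}

We first collect the standard facts we need about flag varieties; see \cite{Kas,KS,Kato}. We then carry out the two $K$-theory computations behind Theorem~\ref{thm:K}.

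Let $V=\bigoplus_{d\geq0}V_d$ be the section ring of an ample equivariant line bundle. For $G/P$, the space $V_d$ is the restricted dual of the irreducible module of highest weight $d\lambda$. For $BU(r)$, the ring $V$ is the Pl\"ucker algebra of a generic $\infty\times r$ matrix. It is a domain of countable dimension. Let $\ell_\theta\in V_1$ be the extremal weight vectors. The thick flag variety $\bX\supseteq X$ is the union of the open sets $U_\theta=\{\ell_\theta\neq0\}$ of $\Proj V$. It is the disjoint union of the opposite Schubert cells $\mathring X^\theta$, whose closures $X^\theta$ are normal \cite[Proposition~3.2]{KS}. The following hold.
\begin{itemize}
\item[(F.1)] On $\mathring X^\theta$, the section $\ell_\theta$ has no zeros, and $\ell_\xi$ vanishes unless $\xi\geq\theta$.
\item[(F.2)] There is an equivariant isomorphism $U_\theta\cong\mathring X^\theta\times e_\theta$, and both factors are affine spaces with linear $T$-actions. The opposite cell containing a point depends only on its second coordinate. It is $\mathring X^\theta$ if that coordinate is zero, and otherwise it is some $\mathring X^\xi$ with $\xi<\theta$.
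\item[(F.3)] Some one-parameter subgroup of $T$ has positive weight on every coordinate of $U_0$.
\end{itemize}
Let $X_m$ be the union of the cells $e_\theta$ with $|\theta|\leq m$. The classes $\cO^\theta$ with $|\theta|\leq m$ form a $\Lambda$-basis of $K_T(X_m)$, and the others restrict to zero. Those with $\theta\neq0$ form a basis of the reduced group $\widetilde K_T(X_m)$, since $e\notin X^\theta$.

\begin{proposition}\label{prop:ring}
Pullback to the powers $X_m^n$ identifies $K_T(JX)$ with $\mQSym_T(X)$.
\end{proposition}
\begin{proof}
Fix $m$. Let $Q_n\subseteq K_T(X_m^n)=K_T(X_m)^{\otimes n}$ be the span of the $M_\Theta$ that have at most $n$ letters, each of size at most $m$. Expanding in the Schubert basis shows that a tensor lies in $Q_n$ exactly when, for each $k$, its restrictions along all the insertions of basepoints $X_m^k\to X_m^n$ agree. So pullback maps $K_T(J_nX_m)$ into $Q_n$.

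We have $J_nX_m/J_{n-1}X_m=X_m^{\wedge n}$, and all cells have even real dimension. Hence pullback maps the exact sequence
\[
0\to\widetilde K_T(X_m)^{\otimes n}\to K_T(J_nX_m)\to K_T(J_{n-1}X_m)\to0
\]
to the exact sequence $0\to\widetilde K_T(X_m)^{\otimes n}\to Q_n\to Q_{n-1}\to0$, by the identity on the first term. By induction, $K_T(J_nX_m)\cong Q_n$. Now take the limit over $n$ and $m$.
\end{proof}

Let $Z^n_\Theta\subseteq\bX^n$ be the reduced union of the products $X^{\xi_1}\times\dots\times X^{\xi_n}$ such that deleting the zeros from $\xi_1\cdots\xi_n$ gives $\Theta$. For projective spaces, the next result is proved in \cite{PS} by M\"obius inversion.

\begin{proposition}\label{prop:glide}
On $X^n$, the class of $\cO_{Z^n_\Theta}$ is $\MK_\Theta$. The class of its normalization is $M_\Theta$.
\end{proposition}
\begin{proof}
The components of $Z^n_\Theta$ are the products above, and they are normal. This gives the second claim.

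For the first, write $\Theta=\theta\Theta'$. Then $Z^{n-1}_\Theta\subseteq Z^{n-1}_{\Theta'}$ and
\[
Z^n_\Theta=(X^\theta\times Z^{n-1}_{\Theta'})\cup(\bX\times Z^{n-1}_\Theta).
\]
The two pieces meet scheme-theoretically in $X^\theta\times Z^{n-1}_\Theta$. So the classes $z^n_\Theta=[\cO_{Z^n_\Theta}]$ satisfy
\[
z^n_\Theta=\cO^\theta\otimes z^{n-1}_{\Theta'}+1\otimes z^{n-1}_\Theta-\cO^\theta\otimes z^{n-1}_\Theta.
\]
The series $\MK_\Theta$ satisfy the same recurrence. Indeed, the three summands collect the terms of \eqref{eq:glide} with $i_1=1$ and $a_1=1$, with $i_1>1$, and with $i_1=1$ and $a_1>1$, respectively. The initial values, for $n=0$ or $\Theta=\varnothing$, also agree.
\end{proof}

\section{The scheme of quasisymmetric sections}\label{sec:Y}

The thick flag variety is recovered from the section ring of $X$. In this section, we apply the same recipe to $JX$. We do not claim that the resulting scheme $Y$ is smooth. We show instead that, along each stratum, it is formally an affine space.

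\subsection{Definitions and basic properties}
Write $V_d=\C\ell_0^d\oplus V_d^+$, where $V_d^+$ consists of the sections vanishing at $e$. Let $R_d=\bigoplus_{k\geq0}(V_d^+)^{\otimes k}$. A tensor $v_1\cdots v_k\in R_d$ defines an element of $V_d^{\otimes n}$ for each $n$: sum over all ways to place $v_1,\dots,v_k$ in order among the $n$ factors, and put $\ell_0^d$ in the remaining factors. The elements of $V_d^{\otimes n}$ obtained in this way are exactly those compatible with insertions of basepoints, as in Proposition~\ref{prop:ring}.

Multiplying sections makes $R=\bigoplus_dR_d$ a graded ring, a homogeneous version of the rings in \cite[\S2]{PS2}. It is a domain, because a nonzero element stays nonzero in the domain $V^{\otimes n}$ for all large $n$. For each word put $p_\Theta=\ell_{\theta_1}\cdots\ell_{\theta_k}\in R_1$, and define
\[
Y=\bigcup_\Theta\{p_\Theta\neq0\}\subseteq\Proj R.
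\]

Order the letters totally, refining their order by size. Order words first by $|\Theta|$ and then lexicographically. This order $\prec$ is strictly preserved by concatenation on either side, and each word has finitely many predecessors. The \newword{type} of a point $y\in Y$ is the least $\Theta$ with $p_\Theta(y)\neq0$.

Deconcatenation gives ring maps from $R$ to its Segre powers. On points, these multiply the noncommutative series $\sum_\Theta p_\Theta(y)\,\Theta$. The least term of a product is the product of the least terms. Hence $Y$ is a monoid, and \emph{the type of a product is the concatenation of the types}. Taking $n=1$ above gives a map $\bX\to Y$. By (F.1), points of $\mathring X^\theta$ have type $\theta$, where the letter $0$ is read as the empty word.

The products $X_m^n\to Y$ factor through closed embeddings $J_nX_m\hookrightarrow Y$. To see this, consider the $\Proj$ of the image of $R$ in the sections on $X_m^n$. It is covered by the open sets $\{h^{\otimes n}\neq0\}$ with $h(e)\neq0$. The coordinate ring of such a set consists of the tensors of functions that are compatible with insertions, and these are the rings that define $J_nX_m$ in \cite[\S2]{PS2}.

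The open set $\cG=\{p_\varnothing\neq0\}$ is a submonoid containing $U_0$. By (F.3), its coordinate ring is a connected graded commutative Hopf algebra over $\C$. It is therefore a polynomial ring on countably many weight vectors \cite[\S7]{MM}. For $\Theta=\theta_1\cdots\theta_k$, consider the multiplication map
\[
A_\Theta\coloneqq\cG\times U_{\theta_1}\times\cG\times\dots\times U_{\theta_k}\times\cG\longrightarrow Y.
\]
By (F.2), $A_\Theta$ is an affine space. It has coordinates $t=(t_1,\dots,t_{|\Theta|})$ on $e_\Theta$, and coordinates $x=(x_1,x_2,\dots)$ on the remaining factors. Each $p_\Xi$ pulls back to a polynomial $\bar p_\Xi(x,t)$. The type of a point depends only on $t$. It is $\preceq\Theta$, with equality exactly when $t=0$, and $\bar p_\Theta(x,0)=1$.

\subsection{Formal neighbourhoods of the strata}
Put $R_\Theta=R[p_\Theta^{-1}]_0$ and $C_\Theta=\C[x,t][\bar p_\Theta^{-1}]$. Let $\fa\subset R_\Theta$ be generated by the finitely many $p_\Xi/p_\Theta$ with $\Xi\prec\Theta$. It cuts out the points of type $\Theta$.

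We compute local cohomology $\RG_\fa$ by the extended \v Cech complex. It depends only on a neighbourhood of the support, and it satisfies the K\"unneth formula over $\C$.

\begin{proposition}\label{prop:formal}
The map $\RG_\fa(R_\Theta)\to\RG_\fa(C_\Theta)$ is a quasi-isomorphism. Consequently:
\begin{enumerate}
\item if $E$ is a bounded complex of finite projective $R_\Theta$-modules that is acyclic away from $V(\fa)$, then $E\to E\otimes C_\Theta$ is a quasi-isomorphism;
\item $R_\Theta/\fa^N\cong C_\Theta/\fa^NC_\Theta$ for all $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
We induct on the number $k$ of letters of $\Theta$. For $k=0$ the two rings are equal, so let $k\geq1$. Put $D=\{\ell_0=0\}\subset\bX$ and $\bar V_d=V_d/\ell_0V_{d-1}$. Restriction along $Y\times D\times Y\to Y$ is the map
\[
\delta(v_1\cdots v_n)=\sum_iv_1\cdots v_{i-1}\otimes\bar v_i\otimes v_{i+1}\cdots v_n.
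\]
Applying $\delta$ to each factor $R_d$, with alternating signs, gives for $d\geq1$ a complex
\begin{equation}\label{eq:res}
0\to R_{d-1}\xrightarrow{p_\varnothing}R_d\to R_d\otimes\bar V_d\otimes R_d\to R_d\otimes(\bar V_d\otimes R_d)^{\otimes2}\to\cdots.
\end{equation}

We claim that it is exact. Extend a basis of $\ell_0V_{d-1}^+$ to a basis of $V_d^+$. Call the added vectors \emph{boundary letters}; they form a basis of $\bar V_d$. The term with $r$ factors $\bar V_d$ has a basis of words with $r$ marked boundary letters, and the differential marks one more. So from $R_d$ onward, the complex is a direct sum, over words, of augmented cochain complexes of simplices. Such a summand is exact unless the word has no boundary letter. The words with no boundary letter span $p_\varnothing R_{d-1}$, which proves the claim.

Now localize \eqref{eq:res} at $p_\Theta$ and take degree zero. We obtain a resolution of $R_\Theta/p_\varnothing$. Its $r$th term, for $r\geq1$, is the coordinate ring of the affine open set $\{p_\Theta\neq0\}$ in $Y\times(D\times Y)^r$. This set is empty for $r>k$.

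On $A_\Theta$, the function $\bar p_\varnothing$ is the product of the equations of $D$ in the $k$ factors $U_{\theta_i}$. So $C_\Theta/p_\varnothing$ has a similar resolution. Its $r$th term is $\bigoplus_{|H|=r}\cO(A_H)$, where $H\subseteq\{1,\dots,k\}$, and $A_H\subset\Spec C_\Theta$ is the locus where the factors indexed by $H$ lie in $D$. By associativity of multiplication, the first resolution maps to the second.

Fix $r\geq1$. A subset $H$ of size $r$ factors the word as $\Theta=\Xi_0\xi_1\Xi_1\cdots\xi_r\Xi_r$. The locus of type $\Theta$ in $Y\times(D\times Y)^r$ is the disjoint union, over all $H$, of the loci where the successive factors have types $\Xi_0,\xi_1,\dots,\Xi_r$. Each of these pieces is closed in the union, by strict monotonicity of $\prec$. The piece indexed by $H$ corresponds to $A_H$, which is an open subset of
\[
A_{\Xi_0}\times(D\cap U_{\xi_1})\times A_{\Xi_1}\times\dots\times A_{\Xi_r}.
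\]
The words $\Xi_i$ are shorter than $\Theta$. By induction and the K\"unneth formula, the $r$th terms of the two resolutions therefore have the same local cohomology.

It follows that $p_\varnothing/p_\Theta$ acts bijectively on the cohomology of the cone of $\RG_\fa(R_\Theta)\to\RG_\fa(C_\Theta)$. That cohomology is $\fa$-power torsion, and $p_\varnothing/p_\Theta\in\fa$. So it vanishes.

For (1), note that $E\otimes M\simeq E\otimes\RG_\fa(M)$ for every module $M$. For (2), apply (1) to the Koszul complex on the $N$th powers of the generators of $\fa$.
\end{proof}

\section{Smoothing the strata}\label{sec:smooth}

We now approximate $Y$ by smooth varieties, attaching one stratum at a time. For the limit to be smooth, each step may change the part already built only by an iterated affine bundle. We first show that such a step is always possible. We then refine it to control the closures of the strata.

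\begin{example}
The surface $J_2\bP^1$ is the hypersurface $w^2-p_1p_2w+p_0p_2^3=0$ in $\bP(1,1,1,2)$, where $w$ has degree $2$. Adjoin variables $u,u'$ of degree $1$ and consider
\[
w^2-p_1p_2w+p_0p_2^3+p_0^3u+p_1^3u'=0,\qquad(p_0,p_1,p_2)\neq0.
\]
This fourfold is smooth and contains $J_2\bP^1$. It is the union of $\bA^4$, $\bA^3$ and $\bA^2$, according to which $p_j$ is the first nonzero one.
\end{example}

\subsection{Models}
List the words as $\Theta_0\prec\Theta_1\prec\cdots$ and put $p_j=p_{\Theta_j}$. Suppose a scheme $S$ carries sections $p_0,p_1,\dots$ of a line bundle. A point has \emph{type} $j$ if $p_j$ is the first section not vanishing there. We write $\mathring S^j$ for the reduced locus of type $j$ and $S^j$ for its closure. The open sets $S^{\leq q}$ and $S^{<q}$ are defined by type in the same way.

A \newword{bundle tower} is a finite composite of torsors under vector bundles.

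All the varieties and bundles we construct are $T$-equivariant, and the bundles $\cO(d)$ may be twisted by characters. Whenever we solve a linear equation or lift an element, we take the appropriate weight component.

\begin{definition}
A \newword{model} of level $q$ is a scheme $S$ with a map $Y^{\leq q}\to S$, obtained from $[p_0:\dots:p_q]\colon Y^{\leq q}\to\bP^q$ by finitely many of the following moves.
\begin{itemize}
\item[(M.1)] Pass to the total space of $\cO(d)$, lifting $Y^{\leq q}$ by means of an element of $R_d$.
\item[(M.2)] Pass to the zero scheme of a section of a vector bundle. The section must be transverse to zero and must vanish on $Y^{\leq q}$.
\end{itemize}
\end{definition}

A model is smooth of finite type. It is affine over $\bP^q$, so $\cO(1)$ is ample on it.

Fix $q\geq1$ and put $\Theta=\Theta_q$. For a model $S$ of level $q$, let $Z=\mathring S^q$. Let $B$ be the coordinate ring of the \newword{chart} $\{p_q\neq0\}$, on which we set $p_q=1$. We write $\fa=(p_0,\dots,p_{q-1})$ in every ring under discussion, and hats denote $\fa$-adic completion. The image of $h\in B$ in $R_\Theta$ is its \newword{value}. Since $Y$ is integral, a section vanishes on $Y^{\leq q}$ as soon as it vanishes over the chart.

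By (M.1) with $d$ large, we may adjoin a variable to $B$ with any prescribed value. If the value of $h\in B$ lies in $\fa^NR_\Theta$, we may also \newword{impose $h\equiv0$ to order $N$}. This means that we adjoin a variable $u_\nu$ for each monomial $p^\nu$ of degree $N$ in $p_0,\dots,p_{q-1}$, and pass to the locus
\begin{equation}\label{eq:impose}
p_q^Mh=\sum_\nu p^\nu u_\nu.
\end{equation}
Here $M$ is large, so that the left side extends over $S$, and the values of the $u_\nu$ are chosen to satisfy the equation. The $p^\nu$ have no common zero on $S^{<q}$. So over $S^{<q}$ the locus \eqref{eq:impose} is a torsor under a vector bundle, and transversality needs to be checked only at points of type $q$.

\begin{definition}
A model of level $q$ is \newword{good} if there are finite tuples $y$ and $s=(s_1,\dots,s_{|\Theta|})$ in $B$ such that:
\begin{itemize}
\item $s$ vanishes on $Z$, and $y$ maps $Z$ isomorphically onto an affine space;
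\item $(y,s)$ are \'etale coordinates along $Z$;
\item the image of $s_i$ in $C_\Theta$ is congruent to $t_i$ modulo $(t)^2$.
\end{itemize}
\end{definition}

For a good model, $\widehat B=\C[y][[s]]$. Goodness is preserved by (M.1).

\begin{lemma}\label{lem:start}
There is a good model $S$ of level $q$ for which $S^{<q}\to\bP^{q-1}$ is a bundle tower.
\end{lemma}
\begin{proof}
The map $(\bP^q)^{<q}\to\bP^{q-1}$ is a line bundle. The polynomials $\bar p_0,\dots,\bar p_q$ involve only finitely many of the coordinates $x$. Adjoin variables $x$ and $s$ whose values are congruent modulo $\fa^2$ to these coordinates and to $t$. Such values exist by Proposition~\ref{prop:formal}(2). By the same result, we may impose
\[
p_j\,\bar p_q(x,s)-\bar p_j(x,s)\equiv0\qquad(j<q)
\]
to order $2$.

At a point of type $q$, these equations say that $\bar p_j(x,s)=0$ for all $j<q$, that is, $s=0$. There $\bar p_q=1$, so the Jacobian with respect to $p_0,\dots,p_{q-1}$ is the identity. The result is a good model with $y=(x,u)$.
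\end{proof}

Now let $S$ be any good model. The map $B\to C_\Theta$ lands in a subring $C=\C[x,t][\bar p_q^{-1}]$ involving only finitely many of the $x_i$. We write $\phi\colon B\to C$ for this map. Identifying $s$ with $\phi(s)$, we have $\widehat C=\C[x][[s]]$.

\begin{construction}\label{con:approx}
Let $N\geq2$. Let $\Sigma$ be a matrix over $\fa^2\widehat C$ whose rows are indexed by $y$; it may have no columns. Let $v$ be a vector of variables indexed by its columns. Choose $N'$ with $(s)^{N'}\subseteq\fa^{N+1}$ in $B$, and let $\tau(x,v,s)$ be the polynomial truncation of $\phi(y)+\Sigma v$ modulo $(s)^{N'}$.

Adjoin the variables $v$, with value $0$. Adjoin the variables $x$, with values congruent modulo $\fa^N$ to the coordinates $x$ of $C$. By Proposition~\ref{prop:formal}(2), the value of $y-\tau$ lies in $\fa^NR_\Theta$. Impose $y-\tau\equiv0$ to order $N$, and call the result $S'$.
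\end{construction}

At points of type $q$, the Jacobian of these equations with respect to $y$ is the identity. So $S'$ is a good model, $S'^{<q}\to S^{<q}$ is a bundle tower, and
\[
\widehat B'=\C[x,v,u][[s]]\supseteq\widehat C.
\]
In this ring, $y\equiv\phi(y)+\Sigma v$ modulo $\fa^N$. Taylor's formula gives, for all $h\in B$,
\begin{equation}\label{eq:taylor}
h\equiv\phi(h)+\phi(\partial h/\partial y)\,\Sigma v\pmod{(\Sigma v)^2+\fa^N},
\end{equation}
where $(\Sigma v)$ is the ideal generated by the entries of $\Sigma v$. In particular, $p_j-\phi(p_j)\in\phi(\fa)^2+\fa^2$. By Nakayama's lemma, $\fa$ and $\phi(\fa)$ generate the same ideal of $\widehat B'$, so we need not distinguish them.

\subsection{Attaching a stratum}
We need an Artin--Rees statement that is uniform in the choices just made.

\begin{lemma}\label{lem:AR}
Let $S$ be good. Let $F'\xrightarrow{\alpha}F\xrightarrow{\beta}F''$ be a complex of finite free $B$-modules. Assume that, away from $Z$, it is exact and $\beta$ has locally constant rank. Then there is an $n\geq1$ with the following property. If $B'$ is $R_\Theta$, or any ring produced from $B$ by Construction~\ref{con:approx}, then every element of $\fa^n(F\otimes B')$ killed by $\beta$ lies in the image of $\alpha$.
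\end{lemma}
\begin{proof}
The ring $B$ is regular. Extend the complex to the left by a finite projective resolution of $\ker\alpha$, and to the right by the dual of a finite projective resolution of $\ker\beta^\vee$. The resulting complex $E$ is acyclic away from $Z$. Its endomorphisms up to homotopy form a finite module supported on $Z$. So for some $a$, each $s_i^a$ is null-homotopic on $E$. Taking cones one at a time, we see that $E\to E\otimes\mathrm{Kos}(s_1^a,s_2^a,\dots)$ is split injective up to homotopy.

Hence, for any $B$-algebra $B''$ in which $s$ is a regular sequence, the map
\[
H^*(E\otimes B'')\to H^*\bigl(E\otimes B''/(s_1^a,s_2^a,\dots)\bigr)
\]
is injective. If $B'$ comes from Construction~\ref{con:approx}, take $B''=\widehat B'$. If $B'=R_\Theta$, take $B''=\widehat C\otimes_CC_\Theta$. In both cases $H^*(E\otimes B')=H^*(E\otimes B'')$. This holds because completion does not change finite $\fa$-power torsion modules and, in the second case, by Proposition~\ref{prop:formal}(1). Since $\fa B''\subseteq(s)$, we may take $n=a|\Theta|$.
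\end{proof}

The next proposition is the heart of the construction.

\begin{proposition}\label{prop:cut}
Let $S$ be a good model of level $q$. Let $f$ be a section of a vector bundle $\cK$ on $S^{<q}$ that is transverse to zero and vanishes on $Y^{<q}$. Then further moves produce a good model $\widetilde S$ such that $\widetilde S^{<q}$ is a bundle tower over $\{f=0\}\subseteq S^{<q}$.
\end{proposition}
\begin{proof}
We describe a way to replace the equation $f=0$, and then use it twice.

\smallskip\noindent\emph{The replacement.}
Let $F_2\xrightarrow{\pi'}F_1\xrightarrow{\pi}\cK\to0$ be exact on $S^{<q}$. Here the $F_i$ are sums of line bundles $\cO(d)$, and $\pi'$ extends to $S$ with entries in $\fa$. Let $S'$ come from Construction~\ref{con:approx}. Suppose we have found $\tilde f\in F_1\otimes B'$ such that
\begin{equation}\label{eq:lift}
\pi\tilde f=f\quad\text{and}\quad\text{the value of $\tilde f$ is $\pi'w_0$ for some $w_0\in F_2\otimes R_\Theta$.}
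\end{equation}
For $M$ large, $p_q^M\tilde f$ extends over $S'$ and maps to $p_q^Mf$ on $S'^{<q}$. Let $S''$ be the total space of $F_2(M)$ over $S'$, with tautological section $w$ of value $w_0$. This is a good model. Put
\[
g=p_q^M\tilde f-\pi'w.
\]
On $S''^{<q}$, the pair $f'=(f,g)$ is a section of the vector bundle
\[
\cK'=\ker\bigl((p_q^M,-\pi)\colon\cK\oplus F_1(M)\twoheadrightarrow\cK(M)\bigr).
\]
Where $p_q\neq0$, the second projection identifies $\cK'$ with $F_1(M)$ and $f'$ with $g$. So $\cK'$ and $f'$ extend over all of $S''$, and $\cK'$ is free on the chart. By \eqref{eq:lift}, $f'$ vanishes on $Y^{\leq q}$.

In $S''^{<q}$, the zero scheme of $f'$ is a torsor under $(\ker\pi')(M)$ over $\{f=0\}\subseteq S'^{<q}$. It is therefore smooth, of codimension
\[
\operatorname{rk}\cK+\operatorname{rk}\pi'=\operatorname{rk}F_1=\operatorname{rk}\cK'.
\]
Thus $f'$ is transverse to zero on $S''^{<q}$, and its zero scheme there is a bundle tower over that of $f$.

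\smallskip\noindent\emph{Step 1: extending the bundle.}
Since $\cO(1)$ is ample, both $\cK$ and $\cK^\vee$ have presentations by sums of line bundles $\cO(d)$. These give a complex
\[
F_2\xrightarrow{\pi'}F_1\xrightarrow{\pi}F_0\xrightarrow{\rho}F_{-1}
\]
that is exact on $S^{<q}$, with maps of locally constant rank and with $\operatorname{im}\pi=\cK$. Replace each generating map by its multiples by all the monomials $p^\nu$ of some large degree. We may then assume that $f$ and all the maps extend to $S$, and that $\pi'$ has entries in $\fa$.

Let $n$ be the constant of Lemma~\ref{lem:AR} for $(\pi',\pi)$. Let $N\geq2$ be at least the constant for the pair $\bigl((p^\nu\pi)_{|\nu|=n},\rho\bigr)$. Apply Construction~\ref{con:approx} with this $N$ and with $\Sigma$ empty.

Since $\phi(f)=0$, formula \eqref{eq:taylor} shows that $f\in\fa^N(F_0\otimes B')$. Also $\rho f=0$. By Lemma~\ref{lem:AR}, $f=\pi\tilde f$ with $\tilde f\in\fa^n(F_1\otimes B')$. The value of $\tilde f$ is killed by $\pi$, so a second use of the lemma gives \eqref{eq:lift}. After the replacement, we may therefore assume that $\cK$ and $f$ are defined on all of $S$, and that $\cK$ is free on the chart.

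\smallskip\noindent\emph{Step 2: making the section transverse along $Z$.}
On the chart we now have $f\in B^r$. Put $L=\phi(\partial f/\partial y)$. Differentiating $\phi(f)=0$ with respect to $s$ shows that the columns of $\phi(\partial f/\partial s)$ lie in the image of $L$. Since $f$ is transverse to zero away from $Z$, the image of $L$ contains $\fa^a\widehat C^r$ for some $a\geq1$.

Choose a surjection $\pi\colon F_1\to\fa^{2a+1}\cK$, and choose $\pi'$ as in the replacement. Then $\phi(\pi)=L\Sigma$ for some matrix $\Sigma$ with entries in $\fa^{a+1}\widehat C$. Let $n$ be the constant of Lemma~\ref{lem:AR} for $(\pi',\pi)$. Apply Construction~\ref{con:approx} with this $\Sigma$ and with $N=2a+1+n$.

By \eqref{eq:taylor}, we have $h-\phi(h)\in\fa^2$ for all $h\in B$. Hence $\pi-\phi(\pi)$ has entries in $\fa^{2a+2}$. Applying \eqref{eq:taylor} to $f$ now gives
\[
f-\pi v\in\bigl(\fa^{2a+2}(v)+\fa^N\bigr)B'^{\,r}.
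\]
(This ideal contains $\fa^N$, so membership may be tested in $\widehat B'$.) Since the image of $\pi$ is $\fa^{2a+1}B^r$, we obtain $f=\pi\tilde f$ with
\[
\tilde f\equiv v\pmod{\fa\,(v)+\fa^n}.
\]
The value of $v$ is zero. So the value of $\tilde f$ lies in $\fa^n(F_1\otimes R_\Theta)$ and is killed by $\pi$. Lemma~\ref{lem:AR} gives \eqref{eq:lift}.

After the replacement, the equation on the chart is $g=\tilde f-\pi'w$, and $g\equiv v$ modulo $\fa$. So $g$ restricts to $v$ on the locus of type $q$, which is the affine space with coordinates $(x,v,u,w)$. Thus $f'$ is transverse to zero there as well. Its zero scheme $\widetilde S$ is a good model, with $y=(x,u,w)$.
\end{proof}

\begin{corollary}\label{cor:attach}
For every model $S_\circ$ of level $q-1$, there are a good model $S$ of level $q$ and a bundle tower $S^{<q}\to S_\circ$, compatible with $p_0,\dots,p_{q-1}$ and with the maps from $Y^{<q}$.
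\end{corollary}
\begin{proof}
Induct on the number of moves defining $S_\circ$, starting from Lemma~\ref{lem:start}. If the last move is (M.1), make the same move on $S$, with the same element of $R_d$. If it is (M.2), pull the bundle and its section back to $S^{<q}$ and apply Proposition~\ref{prop:cut}.
\end{proof}

\subsection{Closures of strata}
Let $S$ be smooth of finite type, with smooth irreducible strata $\mathring S^j$. A local vector field is \newword{logarithmic} if it preserves the ideal of every $S^j$. We call $S$ \newword{equisingular} if, at each point, the logarithmic fields span the tangent space of the stratum.

\begin{lemma}\label{lem:transverse}
Let $S$ be equisingular. Then each $S^j$ is a union of strata. Suppose $U$ is a smooth variety and $\gamma\colon U\to S$ is transverse to all strata. Then the derived pullback of $\cO_{S^j}$ is the structure sheaf of the reduced closure of $\gamma^{-1}(\mathring S^j)$. The same holds for their normalizations.
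\end{lemma}
\begin{proof}
The formal flows of logarithmic fields preserve each $S^j$. Starting at any point, they sweep out its formal neighbourhood in its stratum. So a stratum that meets $S^j$ is contained in it.

For the second claim, work in complete local rings at a closed point $z\in U$. Choose logarithmic fields $\eta_1,\dots,\eta_r$ that, together with the image of $d\gamma$, span the tangent space at $\gamma(z)$. The formal map
\[
\tilde\gamma=\exp(a_1\eta_1)\cdots\exp(a_r\eta_r)\circ\gamma\colon\widehat U\times\widehat\bA^r\to\widehat S
\]
is a submersion, and $\tilde\gamma^{-1}(S^j)=\gamma^{-1}(S^j)\times\widehat\bA^r$ as schemes, for all $j$. Adjoining power series variables is compatible with reducedness, with normalization, and with the density of $\mathring S^j=S^j\smallsetminus\bigcup_{i>j}S^i$. Finally, $\tilde\gamma$ is flat, and $a_1,\dots,a_r$ is a regular sequence on the $\tilde\gamma$-pullbacks of both sheaves. So the higher Tor groups for $\gamma$ vanish.
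\end{proof}

The lemma also applies to $U=\bX^n$. Indeed, $\bX^n$ is covered by affine spaces, on each of which a map to $S$ involves only finitely many coordinates.

Fix a sequence of homogeneous weight vectors generating $R$.

\begin{proposition}\label{prop:tower}
There are models $S_q$ of level $q$, with $S_0$ a point, such that for all $q\geq1$:
\begin{enumerate}
\item $S_q$ is good, and there is a bundle tower $S_q^{<q}\to S_{q-1}$ as in Corollary~\ref{cor:attach};
\item the first $q$ generators of $R$ are pulled back from sections of bundles $\cO(d)$ on $S_q$;
\item the maps from $A_\Xi$ and from $\bX^n$ to $S_q$ are transverse to the strata wherever they are defined;
\item $S_q$ is equisingular.
\end{enumerate}
\end{proposition}
\begin{proof}
First we note that (1), for all levels up to $q$, implies (3). Take a point of type $\Theta_j$ in $A_\Xi$ or $\bX^n$. Near it, multiply together the adjacent factors that lie in $\cG$. This factors the map to $Y$ through $A_{\Theta_j}$, and the coordinates $t$ pull back to functions with independent differentials. Since $S_j$ is good, the map to $S_j$ is transverse to $\mathring S_j^j$. The stratum $\mathring S_q^j$ is the preimage of $\mathring S_j^j$ under a smooth map, so (3) follows.

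Suppose $S_{q-1}$ is given. Take $S$ from Corollary~\ref{cor:attach}, and adjoin coordinates to achieve (2). Then $S^{<q}$ is equisingular, being a bundle tower over $S_{q-1}$.

For $j<q$, let $I_j\subset B$ be the ideal of $S^j$. Let $\eta_1,\dots,\eta_r$ generate the module of derivations of $B$ that preserve all the $I_j$. By equisingularity and transversality, the map
\begin{equation}\label{eq:span}
d\phi\oplus(\eta_i)\colon\Der(C)\oplus C^r\to\Der(B)\otimes_BC
\end{equation}
is surjective away from $t=0$. So its cokernel is killed by some $\fa^a$. Let $S_q=S'$ be given by Construction~\ref{con:approx}, with $\Sigma$ empty and $N=a+3$. It satisfies (1)--(3), and it remains to prove (4) along $\mathring S_q^q$.

Let $\psi\colon B\to\widehat B'=\C[x,u][[s]]$ be the natural map. Since $\tau-\phi(y)\in\fa^{N+1}$, we can translate the $u_\nu$ by elements of $\fa\widehat B'$ so that
\[
\psi(y)=\phi(y)+\sum_\nu p^\nu u_\nu.
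\]
Then $\psi\equiv\phi$ modulo $\fa^N$, and $\psi=\phi$ when $u=0$.

Form the analogue of \eqref{eq:span} for $\psi$, using only the derivatives in $x$ and $s$. It agrees with \eqref{eq:span} modulo $\fa^{N-1}=\fa^{a+2}$. By Nakayama's lemma, its cokernel is also killed by $\fa^a$. Let $u_1$ be one of the variables $u$. The derivative $\partial\psi/\partial u_1$ has entries in $\fa^{a+2}$. Hence there are a derivation $\zeta\in\fa^2\langle\partial_x,\partial_s\rangle$ and elements $b_i\in\widehat B'$ such that $\delta=\partial_{u_1}-\zeta$ satisfies
\[
\delta\circ\psi=\sum_ib_i\,\psi\circ\eta_i.
\]
In particular, $\delta$ preserves each $I_j\widehat B'$.

The derivation $\zeta$ raises $(s)$-adic order. So $\delta$ is locally nilpotent on each quotient $\widehat B'/(s)^n$, and $\delta(u_1)=1$. Such a quotient is therefore the polynomial ring $(\ker\delta)[u_1]$. Every $\delta$-stable ideal is extended from $\ker\delta$, and $\ker\delta$ maps isomorphically onto the quotient by $u_1$. The derivation $\delta$ for each $u$-variable kills the other $u$-variables, so we can repeat this for all of them in turn. Passing to the limit over $n$, we obtain an automorphism of $\widehat B'$ that preserves $(s)$ and carries $I_j\widehat B'$ to $\phi(I_j)\widehat B'$ for every $j<q$.

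Now saturate these ideals with respect to $(s)$; saturation commutes with completion. The saturation of $I_j\widehat B'$ is the completed ideal of $S_q^j$, because $S_q^{<q}\to S^{<q}$ is a bundle tower. By Lemma~\ref{lem:transverse}, the saturation of $\phi(I_j)$ is the ideal of the closure of the locus of type $j$ in $\Spec C$. Type depends only on $t$, so this ideal is generated by polynomials in $t$.

Thus, in suitable formal coordinates $(x,u,t)$, the fields $\partial_x$ and $\partial_u$ are logarithmic. They span the tangent spaces of $\mathring S_q^q=\{t=0\}$. The logarithmic derivations are the kernel of a map of finite modules, so the algebraic ones generate the formal ones. This proves (4).
\end{proof}

\section{The thick James scheme and its \texorpdfstring{$K$}{K}-theory}\label{sec:limit}

We now pass to the limit and prove our two main theorems. The transition maps $S_{r+1}^{\leq q}\to S_r^{\leq q}$ are affine for $r\geq q$. So we may define schemes
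\[
W^{\leq q}=\varprojlim_{r\geq q}S_r^{\leq q}\qquad\text{and}\qquad W=\bigcup_qW^{\leq q}.
\]
We give $W^{\leq q}(\C)$ the limit of the analytic topologies. Let $\mathring W^{\Theta_j}$ be the locus of type $j$. For $q\geq j$, it and its closure are, within $W^{\leq q}$, the flat pullbacks of $\mathring S_q^j$ and $S_q^j$. In particular, $\cO_{W^\Theta}$ and its normalization are perfect complexes on each $W^{\leq q}$.

Let $J^{(q)}=\bigcup_{j\leq q}e_{\Theta_j}$. This is a subcomplex of $JX$, since $\prec$ refines dimension. Every point of $e_\Theta$ has type $\preceq\Theta$, with equality only at the origin. So we have compatible maps $J^{(q)}\to Y^{\leq q}\to S_q$, and $J^{(q-1)}$ lands in $S_q^{<q}$. By goodness,
\begin{equation}\label{eq:dual}
\text{$J^{(q)}$ meets $\mathring S_q^q$ only at the origin of $e_{\Theta_q}$, and there it meets it transversally.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
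The sections $p_j$ define an affine morphism $W\to\Proj\C[p_0,p_1,\dots]$, so $W$ is separated. By Proposition~\ref{prop:tower}(2), the coordinate ring of the chart $\{p_q\neq0\}$ of $W$ surjects onto $R_{\Theta_q}$. So $Y\to W$ is a closed embedding, and hence so is $JX\to W$.

(1) The chart $\{p_q\neq0\}$ of $W$ is the limit of an infinite tower of torsors under vector bundles. The base of the tower is the smooth irreducible affine variety $\Spec B=\{p_q\neq0\}\subset S_q$. Such torsors over affine schemes have sections, so they are vector bundles.

By Lindel's theorem \cite{Lin}, finite projective modules over a polynomial ring over $B$ are extended from $B$. The same then holds over $\operatorname{Sym}_B(P)$ for $P$ finite projective, since this is a retract of such a polynomial ring. Hence the chart is $\Spec\operatorname{Sym}_B(\bigoplus_iP_i)$, for infinitely many nonzero finite projective modules $P_i$. By Bass's theorem \cite{Bass}, a projective module that is not finitely generated is free over a connected noetherian ring. So the chart is $\Spec B\times\bA^\infty$.

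(3) Apply the same argument with the affine space $\mathring S_q^q$ as base. It shows that each $\mathring S_r^q$ is an affine space and that $\mathring W^{\Theta_q}\cong\bA^\infty$. The codimension is $|\Theta_q|$ by goodness, and transversality is \eqref{eq:dual}.

By Lemma~\ref{lem:transverse}, $W^\Theta$ is a union of strata. Its preimage in $\bX^n$ is the closure of the locus of type $\Theta$, which is $Z^n_\Theta$. This preimage contains the fixed point indexed by $\Xi=\xi_1\cdots\xi_n$ exactly when $\Theta\leq\Xi$.

(2) By the Thom isomorphism and \eqref{eq:dual}, the map
\[
H_*(J^{(q)},J^{(q-1)})\to H_*(S_q,S_q^{<q})
\]
is an isomorphism. The map $S_q^{<q}\to S_{q-1}$ is a homotopy equivalence. By induction, $J^{(q)}\to S_q$ is an isomorphism on homology. Both spaces are simply connected: the first has only even cells, and the second is smooth with a dense open affine space. So this map is a homotopy equivalence.

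The map $W^{\leq q}(\C)\to S_q(\C)$ is the limit of a tower of fibre bundles with contractible fibres, so it is a weak equivalence. Hence $J^{(q)}\to W^{\leq q}(\C)$ is a weak equivalence. Every compact subset of $W(\C)$ lies in one of the open sets $W^{\leq q}(\C)$, and every compact subset of $JX$ lies in some $J^{(q)}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Equivariant $K$-theory of smooth varieties is invariant under torsors for vector bundles and has localization sequences \cite{Tho}. Vector bundles on a limit along affine maps descend to a finite stage. Hence $K^0_T(W^{\leq q})=K^0_T(S_q)$. Each stratum of $S_q$ is a bundle tower over a representation of $T$, so this ring is spanned over $\Lambda$ by the classes $[\cO_{S_q^j}]$ with $j\leq q$.

By \eqref{eq:dual}, the $j$th class restricts to zero on $J^{(j-1)}$, and on $J^{(j)}$ it is the image of a generator of $K_T(J^{(j)},J^{(j-1)})$. So these classes restrict to a basis of $K_T(J^{(q)})$. It follows that $K^0_T(W^{\leq q})\cong K_T(J^{(q)})$. In the limit, $K^0_T(W)\cong K_T(JX)$, and the $[\cO_{W^\Theta}]$ form a Schauder basis.

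The second isomorphism is Proposition~\ref{prop:ring}. By Lemma~\ref{lem:transverse} and Proposition~\ref{prop:tower}, the derived pullbacks to $\bX^n$ of $\cO_{W^\Theta}$ and its normalization are $\cO_{Z^n_\Theta}$ and its normalization. Their classes are $\MK_\Theta$ and $M_\Theta$ by Proposition~\ref{prop:glide}. The $M_\Theta$ form a Schauder basis by Proposition~\ref{prop:ring}. Each step of this argument also applies with $T$ forgotten.
\end{proof}

\section{Structure coefficients}\label{sec:products}

We finish by comparing the two bases under multiplication. Write $\cO^\theta\cdot\cO^\xi=\sum_\gamma c^\gamma_{\theta,\xi}\cO^\gamma$ in $K_T(X)$. Let $\Lambda_+\subset\Lambda$ be the semiring generated by the elements $e^{-\alpha}-1$ for simple roots $\alpha$. The positivity theorem of \cite{AGM}, extended to the Kac--Moody case in \cite[Theorem~1.2]{BK}, states that
\[
(-1)^{|\gamma|-|\theta|-|\xi|}c^\gamma_{\theta,\xi}\in\Lambda_+.
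\]
For $BU(r)$, each coefficient is one for a large finite Grassmannian. The following is the $K$-theoretic form of the rule in \cite[\S6]{PS}.

\begin{corollary}
Let $\Gamma=\gamma_1\cdots\gamma_n$. The coefficient of $M_\Gamma$ in $M_\Theta\cdot M_\Xi$ is
\[
c^\Gamma_{\Theta,\Xi}=\sum\;\prod_{i=1}^nc^{\gamma_i}_{\theta'_i,\xi'_i},
\]
where the sum runs over all sequences $\theta',\xi'\in I^n$ obtained from $\Theta,\Xi$ by inserting zeros. In particular, the normalized Schubert varieties of $W$ satisfy $(-1)^{|\Gamma|-|\Theta|-|\Xi|}c^\Gamma_{\Theta,\Xi}\in\Lambda_+$.
\end{corollary}
\begin{proof}
Extract the coefficient of $\cO^{\gamma_1}\otimes\dots\otimes\cO^{\gamma_n}$ from the product in $K_T(X^n)$, and multiply the signs of the factors.
\end{proof}

\begin{example}
Normalization is necessary for this sign rule. Take $X=\C\bP^\infty$ and restrict to two variables, where $\MK_{(a)}=y_1^a+y_2^a-y_1^ay_2^a$ and $\MK_{(a,b)}=y_1^ay_2^b$. Up to glides with three or more parts, we find
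\[
\MK_{(2)}^{\,2}=\MK_{(4)}+2\MK_{(2,2)}-2\MK_{(4,2)}-2\MK_{(2,4)}+2\MK_{(4,4)}.
\]
The coefficient of $\MK_{(4,2)}$ is negative, although its degree exceeds that of the product by $2$. This reflects the geometry: $Z^2_{(2)}$ is a union of two subvarieties of codimension $2$ meeting in codimension $4$, so it is not Cohen--Macaulay.
\end{example}

\end{document}
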